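\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}

\newcommand{\qopt}{\mathrm{QOPT}}
\newcommand{\spe}{\mathrm{SPE}}
\newcommand{\SPEM}{\textup{\texttt{SPEM}}\xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{A Short Proof of the Dichotomy for Sequential Matching Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a sequential matching game, firms approach workers according to a public schedule, and every offer must be answered at once and for good.
Kawase, Yamaguchi, and Yokoi proved that the equilibrium answer to the first offer can be found in polynomial time when all preference lists on one side have length at most two, and that the problem is PSPACE-complete when length three is allowed on both sides.

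We give a simpler proof of this dichotomy.
The two tractable cases follow from one induction and the Gale--Shapley theorem.
The hardness follows from a single gadget with four firms, which does the work of the four gadgets in the original reduction.
We also give a short proof of the same authors' theorem that some schedule yields the worker-optimal stable matching.
\end{abstract}

\section{Introduction}
Consider a job market without a clearinghouse.
Every firm has one vacancy and works down its list of candidates until somebody takes the job.
The timing of all possible offers is announced in advance.
A worker can neither put an offer on hold nor resign, so she turns a firm down only if she foresees a better job.
Whether that job will still be open depends on the other workers, who reason in the same way.
Kawase, Yamaguchi, and Yokoi~\cite{KYY2018,KYY2019} introduced this \emph{sequential matching game} and studied its unique subgame perfect equilibrium (SPE).
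They call the game \emph{position-based} if the firms move one after another, each making its offers consecutively.

The following example shows that a worker can profit from the arrival of a competitor.
This effect will let us simulate negation.

\begin{example}\label{ex:intro}
Four firms move in the order $p_1,p_2,p_3,p_4$, and there are three workers $a,c,d$:
\begin{align*}
 &p_1:~c                  && a:~p_4\succ p_3\\
 &p_2:~d                  && c:~p_3\succ p_1\succ p_4\\
 &p_3:~a\succ d\succ c    && d:~p_3\succ p_2.\\
 &p_4:~c\succ a
\end{align*}
If $a$ is absent, then $d$ waits for $p_3$, and $c$ settles for $p_1$.
If $a$ is present, then $c$ can afford to wait.
Indeed, if $d$ waited too, then $a$ would have no hope of $p_4$ and would take $p_3$.
So $d$ settles for $p_2$, after which $a$ can safely leave $p_3$ to $c$.
\end{example}

This paper gives shorter proofs of two theorems of~\cite{KYY2019}.
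Our main subject is the complexity of the equilibrium (Sections~\ref{sec:easy} and~\ref{sec:hard}).
The second subject is the choice of the schedule (Section~\ref{sec:order}).

\subsection*{Equilibrium Computation}
Every subgame is again a sequential matching game, so it is enough to ask about the first move.

\begin{problem}[\SPEM]
Given a sequential matching game, is its first offer accepted in the SPE?
\end{problem}

In $(s,t)$-\SPEM, every firm lists at most $s$ workers and every worker lists at most $t$ firms.
Either bound may be $\infty$.

\begin{theorem}[Kawase, Yamaguchi, and Yokoi~\cite{KYY2019}]\label{thm:dichotomy}
If $\min\{s,t\}\le2$, then $(s,t)$-\SPEM is in \textup{P}.
If $\min\{s,t\}\ge3$, then it is \textup{PSPACE}-complete, even for position-based games.
\end{theorem}

The original proof of tractability introduces a sequentially fixing variant of deferred acceptance.
It identifies the output of this algorithm with the equilibrium outcome through five structural lemmas, which rest on four properties of the worker-optimal stable matching and on the rural hospital theorem.
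We avoid describing the outcome exactly.
Our induction carries only an inequality: every worker does at least as well in equilibrium as in the worker-optimal stable matching.
Together with one elementary lemma, this inequality determines every move.

The original hardness proof evaluates a Boolean formula with separate gadgets for AND, OR, NOT, and branching.
These have sixteen firms and twelve input cases in total, and they are connected through layers for variable copies, literals, and clauses.
We use one gadget, with four firms and three cases, that computes
\[
 (a,b)\longmapsto(a,\ \neg a\vee b).
\]
It hands back its first input, so no value needs to be copied.
A circuit of NAND gates is then simulated by placing one gadget on each wire.

The only substantial results that we use without proof are the Gale--Shapley theorem and the PSPACE-completeness of quantified Boolean formulas.

\subsection*{Order Design}
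The second theorem holds for lists of any length.

\begin{theorem}[Kawase, Yamaguchi, and Yokoi~\cite{KYY2019}]\label{thm:order}
For any preferences, one can find in polynomial time an offering order whose equilibrium outcome is the worker-optimal stable matching.
\end{theorem}

The construction in~\cite{KYY2019} reruns deferred acceptance on a sequence of shrinking instances.
We read the order off a single run.
This part is not needed for Theorem~\ref{thm:dichotomy}.

\subsection*{Related Work}
The closest work is~\cite{KYY2018,KYY2019}, and we know of no other proof of the dichotomy.
We keep several of its ideas.
The acceptance rule in Theorem~\ref{thm:easy}(a) appears there, and so does the device of exhibiting three entries in a firm's list, used in Lemma~\ref{lem:dominate}(b).
The three-phase layout of the reduction, with its encoding of quantifiers, and the two-phase layout of the order in Section~\ref{sec:order} are also theirs.
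Example~\ref{ex:intro} is the core of their NOT gadget.
Our gadget arises from that one by removing its input firm and adding two acceptable pairs; our observation is that these two pairs make the other three gadgets unnecessary.

Lemma~\ref{lem:dominate}(a) is a standard fact; see, e.g., Erdil and Ergin~\cite{EE2008}.
The extremal argument in Section~\ref{sec:order} adapts the proof of the blocking lemma by Gale and Sotomayor~\cite{GS1985}.
Computing NAND by successive implications into a cleared register is familiar from memristor logic~\cite{BSKYSW2010}.
Computing an SPE is also PSPACE-hard in sequential scheduling and congestion games~\cite{LST2012}, routing games~\cite{Ismaili2018}, and a model of plurality voting~\cite{Elkind2026}.

\section{Preliminaries}

\subsection{Model}
A \emph{matching instance} consists of finite sets $P$ of firms and $Q$ of workers, a set $E\subseteq P\times Q$ of acceptable pairs, called \emph{offers}, and a strict ranking $\succ_r$ by each agent $r$ of its neighbors in $E$, called the \emph{list} of $r$.
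A \emph{matching} is a set $\mu\subseteq E$ of disjoint pairs.
We write $\mu(r)$ for the partner of $r$.
If there is none, then $\mu(r)=\emptyset$, which $r$ ranks below its whole list.
We write $\nu\succeq_Q\mu$ if $\nu(q)\succeq_q\mu(q)$ for all $q\in Q$.

A \emph{sequential matching game} $G$ is a matching instance together with an \emph{offering order}: a linear order on $E$ in which each firm's offers appear from best to worst.
Let $e=(p,q)$ be the first offer.
If $q$ rejects it, play continues in the game $G-e$ obtained by deleting $e$.
If she accepts it, then $e$ joins the outcome, and play continues in the game $G/e$ obtained by deleting $p$, $q$, and all offers involving either of them.
Play ends when no offer remains.
A worker is \emph{free} as long as she has accepted no offer.

The players are the workers, who have perfect information and care only about their own partners.
An SPE is a strategy profile that induces a Nash equilibrium in every subgame; such profiles are found by backward induction.
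No tie arises, because $q$ cannot obtain $p$ after rejecting $e$.
Hence the SPE is unique.
Its outcome $\spe(G)$ is empty if $E=\emptyset$, and otherwise
\begin{equation}\label{eq:spe}
 \spe(G)=
 \begin{cases}
  \spe(G-e) & \text{if } \spe(G-e)(q)\succ_q p,\\
  \spe(G/e)\cup\{e\} & \text{otherwise.}
 \end{cases}
\end{equation}
In words, a worker rejects an offer exactly when the ensuing equilibrium play gives her a better firm.
In particular, she accepts if no better offer to her remains in the schedule.

\subsection{Stability and Deferred Acceptance}
A pair $(p,q)\in E$ \emph{blocks} a matching $\mu$ if $q\succ_p\mu(p)$ and $p\succ_q\mu(q)$.
A matching is \emph{stable} if no pair blocks it.
The \emph{deferred acceptance algorithm} (DA) repeats the following step as long as possible.
One worker who is not held by any firm proposes to the best firm on her list that has not yet turned her away.
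The firm holds the better of the proposer and the worker it currently holds, if any, and turns the other away.

\begin{theorem}[Gale and Shapley~\cite{GS1962}; see~\cite{GI1989} for this version]\label{thm:GS}
DA stops after at most $|E|$ proposals.
The pairs held at the end form a stable matching $\mu$, and $\mu\succeq_Q\lambda$ for every stable matching $\lambda$.
\end{theorem}

This \emph{worker-optimal} stable matching is denoted by $\qopt(G)$.
It does not depend on the offering order.

\section{Tractable Cases of SPE Computation}\label{sec:easy}
In this section we prove the first half of Theorem~\ref{thm:dichotomy}.
By part (a) of the next theorem, one run of DA solves both $(2,\infty)$-\SPEM and $(\infty,2)$-\SPEM.

\begin{theorem}\label{thm:easy}
Let $G$ be a game in which all firms, or all workers, have lists of length at most two. Then
\begin{description}
\item[(a)] the first offer, if there is one, is accepted in the SPE if and only if it lies in $\qopt(G)$;
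\item[(b)] $\spe(G)\succeq_Q\qopt(G)$.
\end{description}
\end{theorem}

We need one lemma, which does not involve the game.

\begin{lemma}\label{lem:dominate}
Let $\mu$ be a stable matching and $\nu$ any matching with $\nu\succeq_Q\mu$.
\begin{description}
\item[(a)] The same agents are matched in $\mu$ and in $\nu$.
\item[(b)] If every firm lists at most two workers, then $\nu$ is stable.
\end{description}
\end{lemma}
\begin{proof}
(a) Every worker matched in $\mu$ is matched in $\nu$.
Every firm matched in $\nu$ is matched in $\mu$, since otherwise its pair in $\nu$ would block $\mu$.
Thus $|\mu|\le|\nu|\le|\mu|$, and both inclusions are equalities.

(b) Suppose that $(p,q)$ blocks $\nu$.
Then $p\succ_q\nu(q)\succeq_q\mu(q)$, so the stability of $\mu$ gives $\mu(p)\succ_p q\succ_p\nu(p)$.
By (a), $\nu(p)$ is a worker, and so $p$ lists three workers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
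We use induction on $|E|$, the case $E=\emptyset$ being trivial.
Let $e=(p,q)$ be the first offer; both $G-e$ and $G/e$ inherit the bound on the lists.
Put $\mu=\qopt(G)$ and $\nu=\spe(G-e)$.
By induction, $\nu\succeq_Q\qopt(G-e)$.

Suppose that $e\notin\mu$.
Then $\mu$ is stable in $G-e$, so $\nu\succeq_Q\qopt(G-e)\succeq_Q\mu$.
Since $q$ heads the list of $p$ and $e$ does not block $\mu$, we have $\mu(q)\succ_q p$.
Hence $q$ rejects, and $\spe(G)=\nu\succeq_Q\mu$.

Suppose that $e\in\mu$, and assume for a contradiction that $q$ rejects, i.e., $\nu(q)\succ_q p$.
Then $G-e$ has a stable matching $\lambda$ with $\lambda(q)=\nu(q)$:
\begin{itemize}
\item If the firms have short lists, take $\lambda=\nu$, which is stable by Lemma~\ref{lem:dominate}(b).
\item If the workers have short lists, take $\lambda=\qopt(G-e)$. It matches $q$ by Lemma~\ref{lem:dominate}(a), and $\nu(q)$ is the only firm left on her list.
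\end{itemize}
As $\lambda(q)\succ_q p$, the pair $e$ does not block $\lambda$.
So $\lambda$ is stable in $G$ and is better for $q$ than $\mu$, contrary to Theorem~\ref{thm:GS}.
Hence $q$ accepts.
Finally, $\mu\setminus\{e\}$ is stable in $G/e$, so induction gives $\spe(G/e)\succeq_Q\qopt(G/e)\succeq_Q\mu\setminus\{e\}$.
Adding $e$ yields (b).
\end{proof}

Applying (a) to each offer in turn computes the whole matching $\spe(G)$ in polynomial time.
When the firms have short lists, (b) and Lemma~\ref{lem:dominate}(b) show that $\spe(G)$ is stable and hence equals $\qopt(G)$, as was also shown in~\cite{KYY2019}.

\section{Hardness of SPE Computation with Lists of Length Three}\label{sec:hard}
The recursion~\eqref{eq:spe} has depth at most $|E|$ and stores one game and one matching per level, so \SPEM is in PSPACE.
The second half of Theorem~\ref{thm:dichotomy} therefore reduces to the following.

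\begin{theorem}\label{thm:hard}
Position-based $(3,3)$-\SPEM is \textup{PSPACE}-hard.
\end{theorem}

It is PSPACE-complete to decide whether a quantified Boolean formula
\[
 \Phi=(\mathsf{Q}_1v_1)\cdots(\mathsf{Q}_nv_n)\ \varphi(v_1,\dots,v_n),
 \qquad \mathsf{Q}_i\in\{\exists,\forall\},
\]
is true~\cite{SM1973}.
By adding a variable, we may assume that $\mathsf{Q}_1=\forall$ and that $v_1$ does not occur in $\varphi$.
Let $\tau_i=1$ if $\mathsf{Q}_i=\exists$ and $\tau_i=0$ if $\mathsf{Q}_i=\forall$; this is the value that the $i$th quantifier wants $\varphi$ to take.

We build a position-based game $G$ with three phases.
Firms $f_1,\dots,f_n$ move first (\emph{assignment}).
Next come firms that we specify later (\emph{evaluation}).
Firms $g_1,\dots,g_n$ move last (\emph{output}).
For each $i$ we have the lists
\[
 f_i:~x_i\succ y_i,\qquad g_i:~z_i\succ x_i,\qquad x_i:~g_i\succ f_i.
\]
The worker $y_i$ ranks $f_i$ first, and $z_1,\dots,z_n$ are distinct workers introduced in the evaluation phase.

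For $0\le k\le n$ and $\alpha\in\{0,1\}^k$, let $G_\alpha$ be the subgame reached when, for each $i\le k$, the firm $f_i$ has hired $x_i$ if $\alpha_i=1$ and $y_i$ if $\alpha_i=0$.
Thus $y_i$ is free exactly when $\alpha_i=1$.
Let $\Phi(\alpha)$ be the truth value obtained from $\Phi$ by dropping the first $k$ quantifiers and substituting $\alpha$ for their variables.

\begin{claim}\label{claim:eval}
The evaluation phase can be built in polynomial time so that all lists in $G$ have length at most three and the following holds.
For all $\beta\in\{0,1\}^n$ and all $i$, equilibrium play in $G_\beta$ matches $z_i$ before the output phase if and only if $\varphi(\beta)=\tau_i$.
\end{claim}

We first deduce the theorem from this claim.

\begin{claim}\label{claim:quant}
For every $\alpha\in\{0,1\}^k$, equilibrium play in $G_\alpha$ reaches a subgame $G_\beta$ with $\beta\in\{0,1\}^n$ and $\varphi(\beta)=\Phi(\alpha)$.
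If $k<n$, then in this play $x_{k+1}$ rejects $f_{k+1}$ if and only if $\Phi(\alpha0)=\tau_{k+1}$.
\end{claim}
\begin{proof}
We use downward induction on $k$, the case $k=n$ being trivial.
Let $i=k+1\le n$.
If $x_i$ accepts $f_i$, play moves to $G_{\alpha1}$.
If she rejects, then $y_i$ accepts and play moves to $G_{\alpha0}$.
There $x_i$ obtains $g_i$ exactly when $z_i$ is matched before the output phase, because a free $z_i$ accepts her last offer.
By induction and Claim~\ref{claim:eval}, this happens exactly when $\Phi(\alpha0)=\tau_i$.
The second assertion now follows from~\eqref{eq:spe}.
So does the first: for either quantifier, $\Phi(\alpha)$ equals $\Phi(\alpha0)$ if $\Phi(\alpha0)=\tau_i$, and equals $\Phi(\alpha1)$ otherwise.
\end{proof}

Take $k=0$.
Since $\tau_1=0$ and $v_1$ does not occur in $\varphi$, the first offer $(f_1,x_1)$ is accepted if and only if $\Phi$ is true.

It remains to build the evaluation phase.
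The \emph{implication gadget} has four firms $p_1,p_2,p_3,p_4$, which move consecutively in this order, two \emph{input} workers $a,b$, two \emph{output} workers $a',b'$, and two private workers $c,d$.
Their lists within the gadget are
\begin{align*}
 &p_1:~c\succ b'          && c:~p_3\succ p_1\succ p_4 && a':~p_2\\
 &p_2:~d\succ a'          && d:~p_3\succ p_2          && b':~p_1\\
 &p_3:~a\succ d\succ c    && a:~p_4\succ p_3\\
 &p_4:~c\succ b\succ a    && b:~p_4.
\end{align*}
Outside the gadget, the inputs may have only earlier offers.
The outputs may have only later offers, which they rank below their offer in the gadget.
The \emph{value} $[q]$ of a worker is $1$ if she is free and $0$ otherwise.
It is read just before the gadget for inputs and just after it for outputs.
We allow $b$ to be omitted, which has the same effect as $[b]=0$.

\begin{lemma}\label{lem:gadget}
In every subgame that starts with the gadget, equilibrium play gives
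\[
 [a']=[a]\qquad\text{and}\qquad [b']=\neg[a]\vee[b].
\]
\end{lemma}
\begin{proof}
Among the offers of the gadget, only $(p_1,c)$, $(p_2,d)$, and $(p_3,a)$ are followed anywhere in the game by a better offer to the same worker.
The others are therefore accepted whenever they are made.
Hence $[a']=1$ exactly when $d$ accepts $p_2$, and $[b']=1$ exactly when $c$ accepts $p_1$.
By~\eqref{eq:spe}, each of $c$ and $d$ rejects her first offer exactly when she would then obtain $p_3$.

\smallskip
\emph{Case 1: $[a]=0$.}
Whatever $c$ does, $d$ can obtain $p_3$ by rejecting $p_2$, and so she does.
Thus $c$ accepts $p_1$, and $([a'],[b'])=(0,1)$.

\smallskip
\emph{Case 2: $[a]=[b]=1$.}
The firm $p_4$ never reaches $a$, because $b$ would accept it first.
So $a$ accepts $p_3$, whatever $c$ and $d$ have done.
Thus both accept their first offers, and $([a'],[b'])=(1,1)$.

\smallskip
\emph{Case 3: $[a]=1$ and $[b]=0$.}
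Suppose that $c$ rejects $p_1$.
If $d$ also rejects, then $a$ accepts $p_3$, since otherwise $d$ would take $p_3$ and $c$ would take $p_4$.
Hence $d$ accepts $p_2$.
Now $a$ rejects $p_3$, since $c$ will take it and $p_4$ will come to $a$.
So $c$ obtains $p_3$ by rejecting $p_1$, and this is the equilibrium play.
Thus $([a'],[b'])=(1,0)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:eval}]
Take a circuit of NAND gates with input nodes $v_1,\dots,v_n$ and distinct gates $o_1,\dots,o_n$, where $o_i$ computes $\neg\varphi$ if $\tau_i=1$ and $\varphi$ if $\tau_i=0$.
We allow fan-in one or two and arbitrary fan-out, so such a circuit is easily built in polynomial time.
Order its wires so that the wires entering any node precede those leaving it.

We process the wires in this order, and keep for each node a worker called its \emph{carrier}.
Initially $y_i$ carries $v_i$, and the gates have no carriers.
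For a wire from $u$ to $w$, append a gadget in which $a$ is the carrier of $u$, $b$ is the carrier of $w$ (omitted if there is none yet), and all other agents are new.
The carrier of $u$ exists by the choice of the order.
Then make $a'$ the carrier of $u$ and $b'$ the carrier of $w$.
After the last wire, let $z_i$ be the carrier of $o_i$.

Each carrier is introduced with one offer, which she ranks first.
She is then used at most once, as an input of a gadget or as some $z_i$, and this adds at most two offers.
So all lists have length at most three, and every gadget meets the requirements on outside offers.

Now follow equilibrium play in $G_\beta$.
Say that a node stores $1$ if it has a free carrier, and $0$ otherwise.
Initially $v_i$ stores $\beta_i$ and every gate stores $0$.
By Lemma~\ref{lem:gadget}, the gadget of a wire from $u$ to $w$ performs the update $w\leftarrow\neg u\vee w$, and it changes no other stored bit.
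Once its incoming wires have been processed, a gate therefore stores the NAND of its predecessors.
Hence $z_i$ is matched before the output phase exactly when $o_i$ evaluates to $0$ on $\beta$, that is, when $\varphi(\beta)=\tau_i$.
\end{proof}

This proves Theorem~\ref{thm:hard}, and with it Theorem~\ref{thm:dichotomy}.

\section{Scheduling Offers for a Stable Outcome}\label{sec:order}
In this section we prove Theorem~\ref{thm:order}.
Run DA once, and number the pairs $(p_1,q_1),\dots,(p_k,q_k)$ of its output $\mu$ in the order in which the corresponding proposals were made.
Let
\[
 F=\{(p,q)\in E\mid q\succ_p\mu(p)\},
\]
which contains all offers of the firms that are unmatched in $\mu$.
Schedule $F$ first, then the remaining offers of $p_1$, then those of $p_2$, and so on, always respecting each firm's list.
Call this game $G$, and let $G'$ be the game obtained by deleting $F$.

\begin{claim}\label{claim:order}
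$\spe(G')=\mu$.
\end{claim}
\begin{proof}
Put $\nu=\spe(G')$.
In $G'$, each $q_i$ heads the list of $p_i$ and can secure $p_i$ by rejecting everything else.
Since the SPE is a Nash equilibrium, $\nu\succeq_Q\mu$.
By Lemma~\ref{lem:dominate}(a), $\mu$ and $\nu$ match the same agents.

Suppose that $\nu\ne\mu$, and let $j$ be the largest index with $(p_j,q_j)\notin\nu$.
Then $\nu(p_j)=q_i$ for some $i<j$, and $q_i$ prefers $p_j$ to $p_i$.
In DA, the firm $p_j$ thus turned $q_i$ away before she proposed to $p_i$, and hence before $q_j$ proposed to $p_j$.
Consequently the latter proposal displaced a worker $q$ with
\[
 q_j\succ_{p_j}q\succ_{p_j}q_i
 \qquad\text{and}\qquad p_j\succ_q\mu(q).
\]
This worker is either unmatched in $\mu$ or equal to some $q_\ell$ with $\ell>j$.
In both cases $\nu(q)=\mu(q)$, and she is still free when $p_j$ moves in the equilibrium play of $G'$.
Since $p_j$ goes on to hire $q_i$, the offer $(p_j,q)$ is made and rejected.
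But $p_j\succ_q\nu(q)$, which contradicts~\eqref{eq:spe}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By stability, $\mu(q)\succ_q p$ for every $(p,q)\in F$.
Starting from $G'$, put the offers of $F$ back, from last to first.
By Claim~\ref{claim:order} and~\eqref{eq:spe}, each of them is rejected and the outcome remains $\mu$.
Hence $\spe(G)=\mu=\qopt(G)$.
\end{proof}

\end{document}
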